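\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fern\'andez, Ivanov, Ugarte and Vassilev on conformally compact $G_2$ solutions of the Strominger system whose dilaton is determined by a Weierstrass function. One identity between quaternions yields both torsion connections and the Chern--Simons form of the $(-)$-connection, whose curvature is never computed. The same argument gives their complete solutions with positive $\alpha'$, in a corrected form, and the solutions in dimensions 6 and 5.
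\end{abstract}

\title[Heterotic solutions on the quaternionic Heisenberg group]{Heterotic solutions with non-constant dilaton on the quaternionic Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We give a short derivation of the heterotic backgrounds with non-constant dilaton which Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUV} constructed on the quaternionic Heisenberg group. Our main object is their conformally compact solution in dimension seven \cite[Theorem 4.3]{FIUV}. A second aim is to obtain the other existence theorems of that paper from the same calculation.

A heterotic background on a Riemannian spin manifold $(M,g)$ consists of a three-form $H$, the flux, a function $\phi$, the dilaton, and a gauge connection $D$ with curvature $F$. The flux defines two metric connections,
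$g(\nabla^{\pm}_XY,Z)=g(\nabla^g_XY,Z)\pm\frac12H(X,Y,Z)$,
with curvatures $R^\pm$. With $R=R^-$, the equations of motion at first order in $\alpha'$ read
\begin{equation}\label{mot}
\begin{gathered}
\mathcal E_{ij}:=Ric^g_{ij}-\frac14H_{imn}H_{jmn}+2\nabla^g_i\nabla^g_j\phi
-\frac{\alpha'}4\sum_{a<b}\Big(F^{ab}_{im}F^{ab}_{jm}-R^{ab}_{im}R^{ab}_{jm}\Big)=0,\\
\nabla^g_i(e^{-2\phi}H_{ijk})=0,\qquad \nabla^+_i(e^{-2\phi}F_{ij})=0,
\end{gathered}
\end{equation}
where the last derivative is coupled to $D$. The \emph{Strominger system} \cite{Str,Hull} asks for a non-zero spinor $\epsilon$ with
\begin{equation}\label{susy}
\nabla^+\epsilon=0,\qquad \big(d\phi-\tfrac12H\big)\cdot\epsilon=0,\qquad F\cdot\epsilon=0,
\end{equation}
and for the anomaly cancellation condition
\begin{equation}\label{anom}
dH=\frac{\alpha'}4\big(P(\nabla^-)-P(D)\big),
\end{equation}
in which $P=8\pi^2p_1$ is the first Pontrjagin form. A connection satisfying the last equation of \eqref{susy} is called an instanton.

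Torus bundles over a conformally hyper-K\"ahler four-manifold solve the first two equations of \eqref{susy}; see \cite{GP} for dimension six and \cite{FIUVil} for dimension seven. The difficulty lies in \eqref{anom}, that is, in finding $P(\nabla^-)$. In \cite{FIUV}, as in its six-dimensional predecessor \cite{FIUV6}, this form is obtained from the curvature. All twenty-one curvature two-forms are listed, and their squares are summed in a long calculation which is not printed. The closest alternative known to us is that of Becker, Bertinato, Chung and Guo \cite[Section 4.2]{BBCG}, for $\mathbb T^2$ bundles over a K3 surface. They apply the Chern--Simons formula twice, starting by splitting off the mixed block of the connection, and reach their result after a further omitted computation which they describe as tedious.

We borrow that splitting from \cite{BBCG}. What we add is that, on a flat base, writing the connection with quaternions removes the remaining computation. The diagonal block of $\nabla^-$ is a left multiplication and the mixed block consists of right multiplications. These commute, so the structure constants of the group come out of the Chern--Simons form as a single scalar factor. What is left is evaluated by the identity \eqref{cross}, which also produces the connections $\nabla^\pm$ in the first place. For a dilaton depending on one variable, the Chern--Simons form is just the trace of a cube. The diagonal block is the 't~Hooft ansatz, familiar from the five-brane \cite{CHS}; for the quaternionic notation in gauge theory see \cite{At}. The model, the instanton $D_\Lambda$ and the Weierstrass function are those of \cite{FIUV,FIUV6}, but no lemma of these papers is used.

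The main result is Theorem~\ref{t:main}. It includes the assertion that \eqref{mot} holds \emph{up to first order in $\alpha'$}, to which we give the following precise meaning. The second and third equations hold exactly, and
\begin{equation}\label{first}
|\mathcal E|\le C\,\alpha'^2\,|R|\,\big(|R|^2+|F|^2\big)
\end{equation}
with an absolute constant $C$. As in \cite{FIUV}, this concerns the order of the defect in the $\alpha'$-expansion and does not say that the defect is small.

In Section~\ref{s:pos} we treat the solution with positive $\alpha'$. Here \cite[Theorem 5.2]{FIUV} needs an amendment, because the instanton used there turns out to be flat and the constant in the dilaton does not match it. Both points are repaired by using $D_\Lambda$ instead. Section~\ref{s:low} covers dimensions six and five. All references to statements of \cite{FIUV} are to the arXiv version.

\medskip
\noindent\textbf{Conventions.} In \eqref{mot} the indices refer to an orthonormal frame. A metric connection is given in such a frame by a skew matrix $\omega$ of one-forms, and its curvature is $\Omega=d\omega+\omega\wedge\omega$. The Chern--Simons formula \cite{CS} states that
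\begin{equation}\label{cs}
P=\sum_{a<b}\Omega^{ab}\wedge\Omega^{ab}=-\tfrac12\tr(\Omega\wedge\Omega)=d\cs(\omega),\qquad
\cs(\omega)=-\tfrac12\tr(\omega\wedge d\omega)-\tfrac13\tr(\omega^3).
\end{equation}
Thus the traces in \eqref{mot} and \eqref{anom} are normalized in the same way. Clifford multiplication satisfies $\gamma\cdot\gamma=|\gamma|^2$ for one-forms $\gamma$. The symbols $*$, $\triangle=\sum\partial_i^2$ and $\vol=dx^{1234}$ refer to the Euclidean metric of $\R^4$.

\section{The geometric model and the supersymmetry equations}\label{s:model}

\subsection{The model}
Identify $\R^4$ with $\HH$ by $x=x^1+x^2\qi+x^3\qj+x^4\qk$, with Euclidean product $\langle\cdot,\cdot\rangle$. Let $\ell_q$ and $r_q$ denote left and right multiplication by $q$. They are skew when $q$ is imaginary. For $q=\qi,\qj,\qk$ the two-forms $\langle qv,w\rangle$ are the self-dual forms
\[
\omega_1=dx^{12}+dx^{34},\qquad \omega_2=dx^{13}-dx^{24},\qquad \omega_3=dx^{14}+dx^{23},
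\]
while $\sigma_q(v,w)=\langle vq,w\rangle$ gives the anti-self-dual forms $dx^{12}-dx^{34}$, $dx^{13}+dx^{24}$, $dx^{14}-dx^{23}$. Hence $\sigma_q\wedge\sigma_q=-2|q|^2\vol$ for every imaginary $q$. Products of $\HH$-valued forms use quaternion multiplication, and $\langle\mu\wedge\nu\rangle$ stands for $\sum_{i=1}^4\mu^i\wedge\nu^i$.

Fix $A\in GL(3,\R)$ and read its rows as imaginary quaternions $a_1,a_2,a_3$, so that $|A|^2=\sum|a_s|^2$. On $\HH\times\R^3$ put
\[
\eta^s=dy^s+\tfrac12\sigma_{a_s}(x,dx),\qquad\text{so that}\qquad d\eta^s=\sigma_{a_s}.
\]
Let $f$ be a smooth function on an open set $U\subset\HH$, and let $u=e^{2f}$. The fields of \cite{FIUV} on $U\times\R^3$ are
\begin{equation}\label{fields}
\begin{gathered}
\Theta=u\,(\omega_1\wedge\eta^3+\omega_2\wedge\eta^1-\omega_3\wedge\eta^2)+\eta^{123},\qquad
g=u\,|dx|^2+\sum_s(\eta^s)^2,\\
H=-*du+\sum_s d\eta^s\wedge\eta^s,\qquad \phi=f.
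\end{gathered}
\end{equation}
It follows at once that
\begin{equation}\label{dH}
dH=-\big(\triangle u+2|A|^2\big)\vol.
\end{equation}
We always work in the orthonormal coframe $(\xi,\eta)$, $\xi=e^fdx$, which takes values in $\HH\oplus\R^3$. In this coframe $\Theta$ is the standard $G_2$ three-form. A form is called horizontal if it involves only the $dx^i$. We write $\star$ and $\vol_4$ for the Hodge operator and the volume form of $g_4=u|dx|^2$. In particular $*du=2\star df$.

\subsection{The $(\pm)$-connections}
All quaternions $p,v,w,z$ satisfy
\begin{equation}\label{cross}
\langle v\bar pw-w\bar pv,\,z\rangle=2\det(p,v,w,z).
\end{equation}
Indeed, both sides are linear in $p$ and are unchanged when all four arguments are multiplied on the right by one unit quaternion. So we may take $p=1$, and then the identity says $vw-wv=2\im v\times\im w$.

From now on $p$ is the Euclidean gradient of $f$, and
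\[
\theta=\im(dx\,\bar p),\qquad \theta'=\im(\bar p\,dx),\qquad \kappa=dx\,\bar p\wedge dx .
\]
Both $dx\,\bar p$ and $\bar p\,dx$ have real part $df$. Associativity and \eqref{cross} therefore give
\begin{equation}\label{kappa}
\kappa=(df+\theta)\wedge dx=dx\wedge(df+\theta'),\qquad
\langle\kappa(v,w),z\rangle=2(*df)(v,w,z).
\end{equation}

\begin{lemma}\label{l:conn}
Let $b$ be the $4\times3$ matrix with columns $b_s=e^{-f}dx\,a_s$, and let $\psi=\theta'+u^{-1}\sum_s\eta^sa_s$. The connection forms of $\nabla^\pm$ are
\[
\omega^+=\begin{pmatrix} r_\psi&0\\0&0\end{pmatrix},\qquad
\omega^-=\begin{pmatrix}\ell_\theta&b\\-b^t&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Both matrices are skew, and a metric connection is determined by its torsion $d(\xi,\eta)+\omega\wedge(\xi,\eta)$. Raising one index of $H$ and using \eqref{kappa}, we see that the torsion of $\nabla^\pm$ is
\[
\pm\Big(-e^f\kappa-\sum_sb_s\wedge\eta^s,\ \ d\eta\Big).
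\]
For $\omega^+$ the $\R^3$-component of the torsion is $d\eta$, and the $\HH$-component is
\[
d\xi-\xi\wedge\psi=-e^fdx\wedge(df+\theta')-\sum_sb_s\wedge\eta^s=-e^f\kappa-\sum_sb_s\wedge\eta^s .
\]
For $\omega^-$ the components are
\[
d\xi+\theta\wedge\xi+\sum_sb_s\wedge\eta^s=e^f\kappa+\sum_sb_s\wedge\eta^s,\qquad
d\eta^s-\langle b_s\wedge\xi\rangle=\sigma_{a_s}-2\sigma_{a_s}=-d\eta^s.\qedhere
\]
\end{proof}

\subsection{The Killing spinor equations and the equations of motion}
Let $\epsilon$ be a non-zero spinor which is constant in our frame and is fixed by the group $G_2$ of $\Theta$. Call a gauge connection \emph{anti-self-dual} if its curvature forms are horizontal and anti-self-dual.

\begin{prop}\label{p:susy}
For every $f$ and every anti-self-dual connection $D$, the fields \eqref{fields} satisfy \eqref{susy}. Moreover $\nabla^+\Theta=0$.
\end{prop}

\begin{proof}
For imaginary $q$ the matrix $r_q$ commutes with left multiplications. It therefore annihilates $\omega_1,\omega_2,\omega_3$ and $\Theta$, so it lies in $\mathfrak g_2$ and annihilates $\epsilon$. Lemma~\ref{l:conn} now gives $\nabla^+\Theta=0$ and $\nabla^+\epsilon=0$.

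In terms of two-forms, we have just seen that horizontal anti-self-dual forms annihilate $\epsilon$. Hence $F\cdot\epsilon=0$ and $(d\eta^s\wedge\eta^s)\cdot\epsilon=0$. Applying the same fact to $\xi^{12}-\xi^{34}=\xi^{12}\cdot(1+\xi^{1234})$ gives $\xi^{1234}\cdot\epsilon=-\epsilon$. So every horizontal one-form $\gamma$ satisfies
\begin{equation}\label{star}
(\star\gamma)\cdot\epsilon=\gamma\cdot\xi^{1234}\cdot\epsilon=-\gamma\cdot\epsilon .
\end{equation}
Therefore $H\cdot\epsilon=-2(\star df)\cdot\epsilon=2\,df\cdot\epsilon$.
\end{proof}

It is a known general principle that the Strominger system with the $(-)$-connection implies the equations of motion to first order \cite{Hull,Iv,MS}. We include the argument for our model in order to obtain the precise form \eqref{first}. It is not needed for solving the Strominger system.

We use three identities which hold for every $g$ and $H$. The first two are in \cite[Section 2 and Corollary 3.2]{FI}; the second is valid for any $\nabla^+$-parallel spinor and is rewritten here in our Clifford convention. For the third see \cite{Iv}.
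\begin{gather}
Ric^+_{ij}=Ric^g_{ij}-\tfrac14H_{imn}H_{jmn}-\tfrac12(\delta H)_{ij},\label{id1}\\
Ric^+(X,\cdot)\cdot\epsilon=-\big(\nabla^+_XH+\tfrac12X\lrcorner\, dH\big)\cdot\epsilon,\label{id2}\\
R^-(X,Y,Z,W)=R^+(Z,W,X,Y)-\tfrac12dH(X,Y,Z,W).\label{id3}
\end{gather}

\begin{prop}\label{p:eom}
If $D$ is anti-self-dual and \eqref{anom} holds, then the fields \eqref{fields} satisfy \eqref{mot} up to first order in $\alpha'$.
\end{prop}

\begin{proof}
Write $dH=h\,\vol_4$. Differentiate $H\cdot\epsilon=2df\cdot\epsilon$ with $\nabla^+$ and insert the result in \eqref{id2}. Use \eqref{star} for the term $X\lrcorner\,dH$. Since a non-zero real one-form acts invertibly on spinors, we get
\[
Ric^++2\nabla^+df=\tfrac12h\,g_4 .
\]
By \eqref{id1}, the skew part of this equality is $\delta H+2\grad f\lrcorner\, H=0$, which is the second equation of \eqref{mot}. The symmetric part says that the first three terms of $\mathcal E$ add up to $\frac12hg_4$.

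The forms $\eta^s$ are $\nabla^+$-parallel and $F$ is horizontal, so the third equation has only horizontal components. By the Bianchi identity, $d^D(F\wedge\eta^{123})$ is divisible by $\vol_4$. Thus the codifferential $\delta^DF$ vanishes on horizontal vectors. For a horizontal index $j$ we obtain
\[
\nabla^+_iF_{ij}=\tfrac12H_{jmn}F_{mn}=-2\,g\big(\star(df\wedge\xi^j),F\big)=2(\grad f\lrcorner\, F)_j ,
\]
which is the third equation.

For a horizontal two-form $\Phi$ put $Q(\Phi)_{ij}=\Phi_{im}\Phi_{jm}+\frac12\star(\Phi\wedge\Phi)\,(g_4)_{ij}$. For matrix-valued forms, sum this over the entries with $a<b$. The quadratic map $Q$ vanishes on anti-self-dual forms, so $|Q(\Phi)|\le C|\Phi_{\rm sd}||\Phi|$, where $\Phi_{\rm sd}$ is the self-dual part. The curvature $R$ is horizontal, because $\omega^-$ is pulled back from $U$. Substituting for $h$ from \eqref{anom} gives
\[
\mathcal E=\tfrac{\alpha'}4\big(Q(R)-Q(F)\big)=\tfrac{\alpha'}4\,Q(R).
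\]
By Lemma~\ref{l:conn}, the term $R^+$ in \eqref{id3} is anti-self-dual in $X,Y$. Hence $|R_{\rm sd}|\le C|h|$. Finally $|h|\le C|\alpha'|(|R|^2+|F|^2)$ by \eqref{anom}, and \eqref{first} follows.
\end{proof}

\section{The quaternionic Heisenberg group}\label{s:group}

Let $\sigma_A=(\sigma_{a_1},\sigma_{a_2},\sigma_{a_3})$. The product
\[
(x,y)(x',y')=\big(x+x',\ y+y'-\tfrac12\sigma_A(x,x')\big)
\]
turns $\HH\times\R^3$ into the quaternionic Heisenberg group $K_A$ of \cite{FIUV}, with left-invariant coframe $dx,\eta^s$. For every $L>0$ it contains lattices $\Gamma$ projecting onto $L\Z^4$, for instance
\begin{equation}\label{lattice}
\Gamma=L\Z^4\times\tfrac12L^2A\Z^3 .
\end{equation}
For any such lattice, $\Gamma\backslash K_A$ is a $\mathbb T^3$ bundle over $\HH/L\Z^4$. If $f$ is $L\Z^4$-periodic, then the coframe $(\xi,\eta)$, and with it everything in Section~\ref{s:model}, descends to the quotient.

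\subsection{The first Pontrjagin form of the $(-)$-connection}
Let $D_O$ be the connection whose form $\omega_O=\mathrm{diag}(\ell_\theta,0)$ is the diagonal part of $\omega^-$.

\begin{prop}\label{p:pont}
For every $f$,
\begin{equation}\label{pont}
P(\nabla^-)=P(D_O)-3|A|^2\,\triangle(u^{-1})\,\vol .
\end{equation}
If $f$ depends only on $x^1$, then $P(D_O)=(8f'^3)'\,\vol$.
\end{prop}

\begin{proof}
A matrix of one-forms $\mu$ always has $\tr(\mu\wedge\mu)=0$. Hence $\tr(\mu\wedge d\mu)=0$ whenever $\mu$ is a function times a matrix of closed one-forms. This applies to the off-diagonal part $\beta=\omega^--\omega_O$. Also, products with an odd number of off-diagonal factors have no trace. So \eqref{cs} gives
\[
\cs(\omega^-)-\cs(\omega_O)=-\tr(\beta\wedge\omega_O\wedge\beta)
=\sum_s\langle b_s\wedge(\theta\wedge b_s)\rangle
=u^{-1}|A|^2\,\langle dx\wedge(\theta\wedge dx)\rangle .
\]
The last step holds because right multiplication by $a_s$ commutes with $\ell_\theta$ and scales the inner product by $|a_s|^2$. By \eqref{kappa},
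\[
\langle dx\wedge(\theta\wedge dx)\rangle=\langle dx\wedge\kappa\rangle=6*df .
\]
The difference of the Chern--Simons forms is therefore $-3|A|^2*d(u^{-1})$, which proves \eqref{pont}.

If $f=f(x^1)$, then $\theta=f'\,(\qi\,dx^2+\qj\,dx^3+\qk\,dx^4)$. So $\tr(\omega_O\wedge d\omega_O)=0$ as above, and $\theta^3=-6f'^3dx^{234}$. Since the identity of $\HH$ has trace $4$, we get $\cs(\omega_O)=8f'^3dx^{234}$.
\end{proof}

\begin{rmrk}
The general formula \cite[Proposition 3.1]{FIUV} is not needed below, but it follows in a few lines. If $\theta_s$ are the three components of $\theta$, then $\cs(\omega_O)=2\sum\theta_s\wedge d\theta_s+8\,\theta_1\wedge\theta_2\wedge\theta_3$. The forms $\theta_1\wedge\theta_2\wedge\theta_3$ and $\sum d\theta_s\wedge d\theta_s$ are unaffected by rotations of the coordinates. Taking $p$ real shows that the first is $|p|^2*df$. Diagonalizing the Hessian at a point gives $d\theta_1=(f_{11}+f_{22})dx^{12}+(f_{33}+f_{44})dx^{34}$, and similarly for $d\theta_2,d\theta_3$. So the second is $4\mathcal F_2\,\vol$, where $\mathcal F_2$ is the second elementary symmetric function of the Hessian. Thus $P(D_O)=8\big(\mathcal F_2+\mathrm{div}(|p|^2p)\big)\vol$.
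\end{rmrk}

\section{The conformally compact solution with negative $\alpha'$}\label{s:neg}

Let $\Lambda=(\lambda_{js})$ be a real $3\times3$ matrix of rank one, and put $\lambda=|\Lambda A|>0$. The connection $D_\Lambda$ of \cite{FIUV} is the metric connection on the tangent bundle whose form has the single non-zero block
\[
-\sum_s\eta^s\,r_{\lambda_{1s}\qi+\lambda_{2s}\qj+\lambda_{3s}\qk}
\]
acting on $\HH$.

\begin{prop}\label{p:inst}
The connection $D_\Lambda$ is anti-self-dual and not flat, and $P(D_\Lambda)=-4\lambda^2\vol$.
\end{prop}

\begin{proof}
Write $\lambda_{js}=n_jl_s$ with $|n|=1$, and regard $n$ as an imaginary quaternion. The connection form is $-(\sum l_s\eta^s)\,r_n$, which is abelian. Its curvature is $-\sigma_q\,r_n$, where $q=\sum l_sa_s$ has length $\lambda$. Since $\tr r_n^2=-4$, we get $P(D_\Lambda)=2\sigma_q\wedge\sigma_q=-4\lambda^2\vol$.
\end{proof}

By \eqref{dH}, \eqref{pont} and Proposition~\ref{p:inst}, the anomaly condition \eqref{anom} for $D=D_\Lambda$ is
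\begin{equation}\label{scalar}
\Big(\triangle u-\tfrac34\alpha'|A|^2\triangle(u^{-1})+2|A|^2+\alpha'\lambda^2\Big)\vol+\tfrac{\alpha'}4P(D_O)=0 .
\end{equation}

Let $\wp$ be the Weierstrass function with
\begin{equation}\label{wp}
\wp'^2=4\wp^3-\tfrac32\lambda^2\wp ,
\end{equation}
and let $2\tau$ be its least positive period. The period lattice is square. The function $\wp$ is real and positive on $(0,2\tau)$, and $\wp(t)=t^{-2}(1+O(t^4))$ near $t=0$; see \cite[\S\S23.5, 23.9]{DLMF}. We can now prove the main theorem, which is \cite[Theorem 4.3]{FIUV}.

\begin{thrm}\label{t:main}
Let $A\in GL(3,\R)$, let $\Lambda$ have rank one, and set
\[
\alpha'=-\frac{2|A|^2}{\lambda^2}<0,\qquad e^{2f}=-\alpha'\,\wp(x^1).
\]
Let $\Gamma\subset K_A$ be a lattice projecting onto $2\tau\Z^4$, and let $M^7$ be the complement in $\Gamma\backslash K_A$ of the poles of $\wp(x^1)$. Then:
\begin{enumerate}
\item[(a)] The $G_2$ structure $\Theta$, the non-zero flux $H$, the non-constant dilaton $f$ and the non-flat instanton $D_\Lambda$ solve the Strominger system \eqref{susy}, \eqref{anom} on $M^7$.
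\item[(b)] The equations of motion \eqref{mot} hold up to first order in $\alpha'$.
\item[(c)] $M^7$ is complete. It is a $\mathbb T^3$ bundle over a conformally compact, asymptotically hyperbolic four-manifold whose ends have a flat three-torus at infinity.
\end{enumerate}
\end{thrm}

\begin{proof}
The fields descend to $M^7$ because $f$ is periodic and $D_\Lambda$ has a left-invariant connection form. The flux is non-zero since $d\eta^s\ne0$. Propositions~\ref{p:susy} and~\ref{p:inst} give \eqref{susy}.

The choice of $\alpha'$ cancels the constant terms in \eqref{scalar}. By Proposition~\ref{p:pont} and $2f'=u'/u$, what remains is $\vol$ times the derivative of
\[
u'+\frac{3\alpha'|A|^2u'}{4u^2}+\frac{\alpha'u'^3}{4u^3}
=\frac{\alpha'u'}{4u^3}\Big(u'^2+\frac4{\alpha'}u^3+3|A|^2u\Big)
=\frac{\alpha'^3u'}{4u^3}\Big(\wp'^2-4\wp^3+\frac32\lambda^2\wp\Big).
\]
This vanishes by \eqref{wp}. So (a) holds, and (b) follows from Proposition~\ref{p:eom}.

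The base of $M^7$ is $(0,2\tau)\times\mathbb T^3$, with metric $g_4=\rho^{-2}|dx|^2$, where $\rho=u^{-1/2}$. The function $\rho$ extends smoothly to $[0,2\tau]$, and at both endpoints $\rho=0$ and $\rho'^2=-1/\alpha'$. This says that $g_4$ is conformally compact and asymptotically hyperbolic, with flat conformal boundary. It is complete because $\int dx^1/\rho$ diverges at both ends. The projection from $M^7$ is a Riemannian submersion with compact fibres, so $M^7$ is complete as well.
\end{proof}

Rescaling $\Lambda$ produces every negative value of $\alpha'$.

\section{The complete solution with positive $\alpha'$}\label{s:pos}

Now fix $x_0\in\HH$ and a constant $c>0$, and take $u=c\,|x-x_0|^{-2}$ on $U=\HH\setminus\{x_0\}$.

\begin{lemma}\label{l:flat}
For this function $u$ the connection $D_O$ is flat.
\end{lemma}

\begin{proof}
Here $\bar p=-(x-x_0)^{-1}$. Hence $\theta=-dq\,q^{-1}$ with $q=(x-x_0)/|x-x_0|$, and so $d\theta+\theta\wedge\theta=0$.
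\end{proof}

\begin{thrm}\label{t:pos}
Let $\alpha'>0$ and $A\in GL(3,\R)$, let $\Lambda$ have rank one, and set
\[
e^{2f}=\frac{c}{|x-x_0|^2},\qquad c=\frac{6\alpha'|A|^2}{2|A|^2+\alpha'\lambda^2}.
\]
Then $K_A$ with the fibre over $x_0$ removed is a complete, non-compact, simply connected manifold with $G_2$ structure $\Theta$. On it, the non-zero flux $H$, the non-constant dilaton $f$ and the non-flat instanton $D_\Lambda$ solve the Strominger system. The equations of motion hold up to first order in $\alpha'$.
\end{thrm}

\begin{proof}
We have $\triangle u=0$, $\triangle(u^{-1})=8/c$ and $P(D_O)=0$. So \eqref{scalar} reads $6\alpha'|A|^2/c=2|A|^2+\alpha'\lambda^2$, which is the definition of $c$. Propositions~\ref{p:susy} and~\ref{p:eom} give the other equations.

With $t=\log|x-x_0|$, the base is the complete cylinder $\R\times S^3$ with metric $c\,(dt^2+g_{S^3})$. The total space $\R\times S^3\times\R^3$ is simply connected. A curve of finite length stays over a compact part of the base. There $g$ is comparable to the Euclidean metric, since its coefficients do not depend on $y$. So the curve has a limit, and $g$ is complete.
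\end{proof}

\begin{rmrk}
The statement of \cite[Theorem 5.2]{FIUV} has $c=3\alpha'/4$ and the instanton $D_O$, which is asserted to be non-flat. By Lemma~\ref{l:flat} it is flat. The proof above with $\lambda=0$ shows that it gives a solution exactly when $c=3\alpha'$. Choosing $\Lambda$ with $\alpha'\lambda^2=6|A|^2$ in Theorem~\ref{t:pos} gives $c=3\alpha'/4$. Thus the statement of \cite{FIUV} holds, with its original dilaton, once $D_O$ is replaced by this $D_\Lambda$.
\end{rmrk}

\section{Solutions in dimensions six and five}\label{s:low}

In \cite{FIUV} the lower-dimensional solutions are reached by contracting the Lie algebra. No limit is needed here, since the calculations above do not depend on the number of forms $\eta^s$. Let $m=2$ or $m=1$. Let $A$ be an $m\times3$ matrix of rank $m$, and let $\Lambda$ be a $3\times m$ matrix of rank one. Define $K_A=\HH\times\R^m$, $g$, $H$ and $D_\Lambda$ as before. Replace $\Theta$ by the $SU(3)$ structure or the $SU(2)$ structure
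\[
\big(u\omega_1+\eta^{12},\ u(\omega_2+\sqrt{-1}\,\omega_3)\wedge(\eta^1+\sqrt{-1}\,\eta^2)\big),
\qquad\qquad(\eta^1,u\omega_1,u\omega_2,u\omega_3),
\]
respectively. A rotation $x\mapsto qx\bar q$ fixes $x^1$ and rotates the rows of $A$. So we may choose coordinates in which the last $3-m$ columns of $A$ vanish, and then \eqref{lattice} is again a lattice.

\begin{thrm}
Theorems~\ref{t:main} and~\ref{t:pos} hold in dimension $4+m$ for these structures, with fibres $\mathbb T^m$ and $\R^m$.
\end{thrm}

\begin{proof}
By Lemma~\ref{l:conn}, $\nabla^+$ preserves the forms $u\omega_j$ and $\eta^s$, and hence both structures. Take for $\epsilon$ a non-zero constant spinor with $\xi^{1234}\cdot\epsilon=-\epsilon$, chiral if $m=2$. It is annihilated by the horizontal anti-self-dual forms, which is the only property of $\epsilon$ that was used. The remaining steps are unchanged, with $\eta^1\wedge\dots\wedge\eta^m$ in place of $\eta^{123}$.
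\end{proof}

For $m=2$ the first family is that of \cite{FIUV6}. For $m=1$ and $u=1$ the structure is quasi-Sasakian, because $\omega_1$ is closed and $d\eta^1$ has type $(1,1)$. The five-dimensional solutions are therefore conformally quasi-Sasakian in the sense of \cite{FIUV}. This recovers \cite[Theorem 6.2]{FIUV} and, with the same change of instanton as in Section~\ref{s:pos}, \cite[Theorem 6.4]{FIUV}.

\end{document}
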